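# A short proof of topological flatness for even ramified unitary local models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smithling proved that the spin local model of a ramified unitary group in an even number of variables is topologically flat, for every signature and every parahoric level. We give a short, self-contained proof. Its combinatorial core consists of sorting an affine permutation and averaging a quadratic function. It uses neither the vertexwise admissibility criterion nor the theory of affine flag varieties.

## 1. Introduction

### 1.1. The theorem

Let $F/F_0$ be a ramified quadratic extension of discretely valued fields, with perfect residue field of characteristic $\neq2$. Write $O=O_{F_0}$ and choose uniformizers with $\pi^2=\pi_0$. Let $n=2m\ge 2$, fix a signature $n=r+s$, and put $q=\min(r,s)$. Thus $q\le m$ and $q\equiv r\equiv s \pmod 2$. Let $E=F_0$ if $r=s$, and $E=F$ otherwise.

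Give $V=F^n$ the hermitian form $\phi(e_i,e_j)=\delta_{i,n+1-j}$, and the alternating and symmetric $F_0$-bilinear forms
$$\langle x,y\rangle=\tfrac12\operatorname{Tr}\bigl(\pi^{-1}\phi(x,y)\bigr),\qquad \psi(x,y)=\tfrac12\operatorname{Tr}\phi(x,y).$$
For $i=bn+c$ with $0\le c<n$, let
$$\Lambda_i=\sum_{j\le c}\pi^{-b-1}O_Fe_j+\sum_{j>c}\pi^{-b}O_Fe_j .$$

Let $I\subset\{0,\dots,m\}$ be nonempty. The *naive local model* $M^{\rm naive}_I$ [RZ, PR] is a projective $O_E$-scheme. Its $R$-points are the families of $O_F\otimes_OR$-submodules $\mathcal F_i\subset\Lambda_i\otimes_OR$, for $i\in n\mathbb Z\pm I$, such that:

- each $\mathcal F_i$ is locally a direct $R$-summand of rank $n$;
- the inclusions $\Lambda_i\subset\Lambda_j$ carry $\mathcal F_i$ into $\mathcal F_j$, and $\pi:\Lambda_i\cong\Lambda_{i-n}$ identifies $\mathcal F_i$ with $\mathcal F_{i-n}$;
- $\mathcal F_{-i}=\mathcal F_i^\perp$ for $\langle\ ,\ \rangle$;
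- $\pi\otimes1$ has characteristic polynomial $(T-\pi)^s(T+\pi)^r$ on $\mathcal F_i$.

Let $M^{\rm loc}_I$ be the scheme-theoretic closure of the generic fiber.

The *wedge condition* [P] is empty if $r=s$. Otherwise it says that, for all $i$,
$$\textstyle\bigwedge^{s+1}(\pi\otimes1+1\otimes\pi\mid\mathcal F_i)=0,\qquad \bigwedge^{r+1}(\pi\otimes1-1\otimes\pi\mid\mathcal F_i)=0 .$$

Let $f_1,\dots,f_{2n}$ be the $F_0$-basis
$$-\pi^{-1}e_1,\dots,-\pi^{-1}e_m,\ e_{m+1},\dots,e_n,\ e_1,\dots,e_m,\ \pi e_{m+1},\dots,\pi e_n ,$$
so that $\psi(f_i,f_j)=\delta_{i,2n+1-j}$. For an $n$-element set $S\subset\{1,\dots,2n\}$, let $f_S$ be the increasing wedge product of the $f_j$ with $j\in S$, and put $S^\perp=\{2n+1-j:j\notin S\}$. Define an operator $*$ on $\bigwedge^n_{F_0}V$ by
$$*f_S=\epsilon_Sf_{S^\perp},\qquad\text{where } f_S\wedge f_{S^c}=\epsilon_S\,f_1\wedge\dots\wedge f_{2n}.$$
The *spin condition* ([PR], with the sign convention of [S]) says that, for all $i$, the line $\bigwedge^n\mathcal F_i$ lies in the $R$-span of the image of
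$$\{\xi\in\textstyle\bigwedge^n_O\Lambda_i:*\xi=(-1)^s\xi\}.$$
The wedge and spin conditions together define the closed subscheme $M^{\rm spin}_I\subset M^{\rm naive}_I$.

**Theorem.** *For every even $n$, every signature and every nonempty $I$, the scheme $M^{\rm spin}_I$ is topologically flat over $O_E$: it has the same underlying space as $M^{\rm loc}_I$.*

### 1.2. Previous work

This is the main theorem of Smithling [S]. There $I$ is normalized so as to index a conjugacy class of parahoric subgroups; we need no condition on $I$. Smithling embeds the special fiber in an affine flag variety and shows that its Schubert cells are indexed by the admissible set. Following Kottwitz and Rapoport [KR], he moves each cell upward in the Bruhat order until he reaches a translation. Finding each upward step takes a long case analysis in type $D_{m+1}$. Further arguments descend to type $B_m$ and treat general $I$.

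Haines and He [HH], building on Haines and Ngô [HNg], later proved that admissibility can always be checked one vertex at a time. The shortest existing route that I know to results of this kind is to quote their theorem and then analyze the maximal levels. Yang [Y] does this for orthogonal spin local models. Lourenço, Richarz, Viehmann and Wedhorn [LRVW] prove topological flatness for general Tannakian moduli problems, using [HH] together with quantum Bruhat graphs. On these routes the passage from one vertex to many is contained in [HH]. Scheme-theoretic flatness is a separate question, not considered here; see [L] for recent progress.

### 1.3. What is new

The contribution is the proof. We encode the wedge and spin conditions in a set of *good* affine permutations, and make two observations.

1. Sorting a permutation that is good at some indices, and correcting one parity, makes it good at all indices (Lemma 3). This handles general $I$. It also shows that if $w$ is good and $\sigma$ is a standard generator, then $\sigma w$ or $\sigma w\sigma$ is good.
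2. If $w$ is not a translation, then conjugation by some generator increases its displacement. This is a one-line averaging identity (Lemma 2).

Together these put every good permutation below a good translation (Proposition 5), with no search for a suitable root. The rest is linear algebra with lattices. No result of [S], [HH] or Bruhat–Tits theory is used. The only input beyond basic algebra and algebraic geometry is the classical description of the two families of Lagrangians in a split quadratic space.

Several ideas have antecedents. Rostami [Ro] showed that a non-translation can be lengthened by a sequence of simple conjugations, and He and Nie [HNi] used the displacement function to study conjugacy classes. The last step of Proposition 5 is a form of Haines's observation [H] that admissible sets are stable under length-preserving simple conjugation. Lemma 3 plays the role of the surjectivity lemmas in [G] and [S], and parallels a property of admissible sets due to He (see [HH]). The permutation model is standard [BB, Chapter 8]. Lemmas 1, 6, 8 and 9 are direct versions of standard facts, and Lemma 7 corresponds to one direction of a computation in [S]. All are proved below.

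## 2. Affine permutations

Let $H=\mathbb Z+\frac12$. Intervals $(i,j)$ are taken in $H$. For $k\in\mathbb Z$ put $H_k=\{a\in H:a<k\}$, and for $X\subset H$ put $X^\vee=H\setminus(-X)$.

Let $W$ be the group of bijections $w:H\to H$ satisfying
$$w(a+n)=w(a)+n,\qquad w(-a)=-w(a). \tag{1}$$
Then $wH_{k+n}=wH_k+n$ and $wH_{-k}=(wH_k)^\vee$. Since $n$ is even, $a\not\equiv-a\pmod n$ for every $a\in H$.

For $a\not\equiv b\pmod n$, let $t_{a,b}\in W$ be the involution that exchanges
$$a+jn\leftrightarrow b+jn,\qquad -a+jn\leftrightarrow-b+jn\qquad(j\in\mathbb Z)$$
and fixes everything else. Call $t_{a,b}$ *allowed* if $a+b\notin2n\mathbb Z$. Conjugation preserves allowed involutions. Put
$$\sigma_k=t_{k-1/2,\,k+1/2}\qquad(0\le k\le m).$$
All the $\sigma_k$ except $\sigma_0$ are allowed.

The functions $x:H\to\mathbb R$ satisfying (1) form a Euclidean affine space, with coordinates $x(\frac12),\dots,x(m-\frac12)$. The group $W$ acts on it by the isometries $w\cdot x=x\circ w^{-1}$. The element $t_{a,b}$ acts as the reflection in the hyperplane $x(a)=x(b)$. An element $w$ acts as a *translation* exactly when $w(a)\equiv a\pmod n$ for all $a$. Let $o$ be the point $o(a)=a$, and set
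$$Q(w)=\|w\cdot o-o\|^2=Q(w^{-1}).$$

Let $t=t_{a,b}$ be allowed, with $a<b$. Declare
$$tw<w\quad\text{if}\quad w^{-1}(a)>w^{-1}(b).$$
This says that the hyperplane of $t$ separates $o$ from $w\cdot o$, or equivalently that $Q(tw)<Q(w)$. These relations therefore generate a partial order on $W$, for which $Q$ is strictly increasing. It is the Bruhat order of extended affine type $B_m$.

**Lemma 1.** *Inversion and conjugation by $\sigma_0$ preserve the order. For $\sigma\in\{\sigma_1,\dots,\sigma_m\}$, the maps sending $w$ to $\max(w,\sigma w)$, $\min(w,\sigma w)$, $\max(w,w\sigma)$ and $\min(w,w\sigma)$ preserve $\le$.*

*Proof.* A generating relation $y<w$ says that $yw^{-1}$ is allowed and $Q(y)<Q(w)$. This is invariant under inversion.

Let $y=t_{a,b}w<w$ be a generating relation, with $a<b$. If $\sigma_k\ne t_{a,b}$, then $\sigma_k(a)<\sigma_k(b)$, and so $\sigma_ky<\sigma_kw$. This always applies when $k=0$. If $\sigma_k=t_{a,b}$, then $\{y,\sigma_ky\}=\{w,\sigma_kw\}$. Hence left multiplication by $\sigma_0$ preserves the order, and so do the first two maps. Inversion gives the right-hand versions. ∎

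**Lemma 2 (averaging).** *If $w$ is not a translation, then $Q(\sigma_kw\sigma_k)>Q(w)$ for some $0\le k\le m$.*

*Proof.* In the coordinate basis $\delta_1,\dots,\delta_m$, the vectors $u_k=\sigma_k\cdot o-o$ are
$$-\delta_1,\quad\delta_1-\delta_2,\quad\dots,\quad\delta_{m-1}-\delta_m,\quad\delta_m .$$
They span $\mathbb R^m$ and sum to zero. Let $\bar w\neq1$ be the linear part of $w$. Then
$$Q(\sigma_kw\sigma_k)=\|w\sigma_k\cdot o-\sigma_k\cdot o\|^2=\|(w\cdot o-o)+(\bar w-1)u_k\|^2 .$$
The cross terms cancel on summing over $k$, so
$$\sum_{k=0}^m\bigl(Q(\sigma_kw\sigma_k)-Q(w)\bigr)=\sum_{k=0}^m\|(\bar w-1)u_k\|^2>0.\qquad∎$$

## 3. Good permutations

For $k\in\mathbb Z$ let
$$c_k(w)=\#(wH_k\setminus H_k)=\#\{a:a<k<w(a)\}.$$
The difference $\#(wH_k\setminus H_k)-\#(H_k\setminus wH_k)$ is independent of $k$, and it vanishes at $k=0$ by (1). Hence
$$c_k(w)=c_k(w^{-1})=c_{-k}(w)=c_{k+n}(w). \tag{2}$$
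With $a=k+\frac12$, and with brackets denoting truth values, we also have
$$c_{k+1}(w)-c_k(w)=[w(a)>a]-[w^{-1}(a)<a]. \tag{3}$$

For $0\le k\le m$ let $B_k=(-k,k)$. Its elements are distinct modulo $n$. Call $w$ *rigid at $k$* if
$$w(B_k)\subset(B_k-n)\cup(B_k+n).$$
In that case $w$ permutes the residue classes of $B_k$ modulo $n$, and $w^{-1}$ is also rigid at $k$. Every $w$ is rigid at $0$.

**Definition.** For $0\le k\le m$, call $w$ *good at $k$* if:

- (G1) $H_{k-n}\subset wH_k\subset H_{k+n}$;
- (G2) $c_k(w)\le q$;
- (G3) if $w$ is rigid at $k$, then $c_k(w)\equiv q\pmod2$.

Call $w$ *good* if it is good at each of $0,\dots,m$.

Goodness at $k$ depends only on the set $wH_k$, and is invariant under $w\mapsto w^{-1}$. Conditions (G1) and (G2) make sense for every $k\in\mathbb Z$, and are unchanged by $k\mapsto-k$ and $k\mapsto k+n$. Condition (G1) holds for all $k$ exactly when $|w(a)-a|\le n$ for all $a$. In particular there are only finitely many good elements.

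For nonempty $K\subset\{0,\dots,m\}$ put $\tilde K=n\mathbb Z\pm K$. A *block* is an interval $(i,j)$ between consecutive elements of $\tilde K$. The maps $a\mapsto a+n$ and $a\mapsto -a$ permute the blocks.

**Lemma 3 (sorting).** *If $w$ is good at every $k\in K$, there is a good $w'$ with $w'H_k=wH_k$ for all $k\in\tilde K$.*

*Proof.* Rearrange the values of $w$ on each block in increasing order. This preserves (1) and the sets $wH_k$ for $k\in\tilde K$. So we may assume that $d(a)=w(a)-a$ is weakly increasing on each block. Write $c_k=c_k(w)$.

*Step 1: (G1) and (G2) hold everywhere.* Let $(i,j)$ be a block. Condition (G1) at $i$ and $j$ gives $d(i+\frac12)\ge-n$ and $d(j-\frac12)\le n$. So $|d|\le n$ on every block, which gives (G1).

By (3), as $k$ runs from $i$ to $j$, the number $c_k$ weakly decreases while $d\le0$ and weakly increases afterwards. So $c_k\le\max(c_i,c_j)\le q$.

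*Step 2: (G3) holds for $1\le k\le m$.* We use the following observation.

> (†) Let $0\le k,l\le m$, and suppose $d(a)=\pm n$ for all $a$ between $k$ and $l$. If $w$ is rigid at $k$, then $w$ is rigid at $l$ and $c_l=c_k$.

Indeed, $w$ moves each element of the symmetric difference of $B_k$ and $B_l$ by $\pm n$, fixing its residue class. This gives rigidity at $l$. For these elements $w^{-1}(a)=a-d(a)$, so the right side of (3) vanishes.

Suppose now that $w$ is rigid at $k\notin K$, where $1\le k\le m$. Let $(i,j)$ be the block with $i<k<j$, and put $a=k-\frac12\in B_k$. There are two cases.

- *Case $w(a)\in B_k-n$.* Then $d(a)\le-n$, so $d=-n$ on $(i,k)$. Since $d(-\frac12)=-d(\frac12)$, we must have $i\ge0$, so $i\in K$. By (†) and (G3) at $i$, we get $c_k=c_i\equiv q\pmod 2$.

- *Case $w(a)\in B_k+n$.* Then $w(a+1)>w(a)>n-k$. This rules out $k=m$, where $w(a)+w(a+1)=n$. So $a+1$ is not congruent modulo $n$ to an element of $B_k$, and hence neither is $w(a+1)$. Therefore $w(a+1)>n+k$, that is, $d(a+1)\ge n$. So $d=n$ on $(k,j)$. Since $d(m+\frac12)=-d(m-\frac12)$, we must have $j\le m$, so $j\in K$. By (†) and (G3) at $j$, we get $c_k=c_j\equiv q\pmod 2$.

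*Step 3: the parity at $0$.* If $c_0\equiv q\pmod2$, take $w'=w$. Otherwise $c_0\le q-1$ and $0\notin K$. Then $\pm\frac12$ lie in one block, so $b=w(\frac12)$ is positive. Moreover $b<n$. For if not, then $d(\frac12)=n$, and (†) together with (G3) at $1$ gives $c_0=c_1\equiv q\pmod 2$.

Take $w'=w\sigma_0$. Then $w'H_k=wH_k$ for $k\notin n\mathbb Z$, while $w'H_0$ is obtained from $wH_0$ by replacing $-b$ with $b$. So $w'$ satisfies (G1) at $0$, and $c_0(w')=c_0+1$. Hence $w'$ is good. ∎

**Corollary 4.** *Let $w$ be good and $0\le k\le m$. Then $\sigma_kw$ or $\sigma_kw\sigma_k$ is good. For $k=0$ it is the latter.*

*Proof.* Let $K=\{0,\dots,m\}\setminus\{k\}$. Since $\sigma_kH_l=H_l$ for $l\in K$, the element $w^{-1}\sigma_k$ is good at each $l\in K$. So is its inverse $\sigma_kw$. Apply Lemma 3 to $\sigma_kw$.

The blocks are singletons and the pairs exchanged by $\sigma_k$. By (1), the only elements of $W$ preserving every block are $1$ and $\sigma_k$. Hence $w'$ is $\sigma_kw$ or $\sigma_kw\sigma_k$.

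Finally, $wH_0$ contains exactly one of $\pm\frac12$. So $c_0(\sigma_0w)=c_0(w)\pm1$, and $\sigma_0w$ is not good. ∎

A translation has the form $\tau(a)=a+n\lambda(a)$, with $\lambda:H\to\mathbb Z$ odd and $n$-periodic. If $|\lambda|\le1$, then every $c_k(\tau)$ equals the number $c$ of residue classes on which $\lambda=1$. Thus $\tau$ is good exactly when
$$|\lambda|\le1,\qquad c\le q,\qquad c\equiv q\pmod2. \tag{4}$$
The set of good translations is therefore stable under inversion and under conjugation by $W$.

**Proposition 5.** *Every good element is $\le$ a good translation.*

*Proof.* Let $w$ be a counterexample with $Q(w)$ maximal. It is not a translation, so Lemma 2 gives $\sigma=\sigma_k$ with $Q(\sigma w\sigma)>Q(w)$.

If $k=0$, then $\sigma w\sigma$ is good by Corollary 4. By maximality, $\sigma w\sigma\le\tau$ for a good translation $\tau$. Then $w\le\sigma\tau\sigma$, a contradiction.

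So $k\ge1$. If both $\sigma w<w$ and $w\sigma<w$, then Lemma 1 gives
$$\sigma w\sigma\le\max(\sigma w,\sigma w\sigma)\le\max(w,w\sigma)=w,$$
contrary to the choice of $\sigma$. Replacing $w$ by $w^{-1}$ if necessary, we may therefore assume $w<\sigma w$.

Now both $\sigma w$ and $\sigma w\sigma$ have larger $Q$ than $w$. One of them is good by Corollary 4, and hence is $\le$ a good translation $\tau$. In either case Lemma 1 gives $\sigma w\le\max(\tau,\tau\sigma)$. If $\sigma w\le\tau$, then $w\le\tau$. If $\sigma w\le\tau\sigma$, then Lemma 1 gives
$$w=\min(\sigma w,w)\le\min(\tau\sigma,\sigma\tau\sigma)\le\sigma\tau\sigma .$$
Both conclusions contradict the choice of $w$. ∎

## 4. Lattices

The definitions in §1.1 commute with replacing $F_0$ by the completion of a maximal unramified extension. The projection from the base-changed scheme is surjective and maps generic fiber to generic fiber, so it suffices to prove the theorem after this base change. From now on $F_0$ is complete, with algebraically closed residue field $\kappa$. We put $K=\{m-i:i\in I\}$ and drop $I$ from the notation.

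### 4.1. Coordinates

Define vectors $\varepsilon_a\in V$, for $a\in H$, by
$$\varepsilon_{j-m-1/2}=\pi^{-1}e_j\quad(1\le j\le n),\qquad\varepsilon_{a-n}=\pi\varepsilon_a .$$
Then $\psi(\varepsilon_a,\varepsilon_b)=0$ unless $a+b\in2n\mathbb Z$, and
$$\psi(\varepsilon_a,\varepsilon_{-a})=\eta_a\pi_0^{-1},\qquad\eta_a=\eta_{-a}=-\eta_{a+n}\in\{\pm1\}. \tag{5}$$

Let $\Gamma(X)$ be the $O$-span of the $\varepsilon_a$ with $a\in X$, and put $\Gamma_k=\Gamma(H_k)=\Lambda_{m+k}$. Write $L^\vee$ for the $\psi$-dual of an $O_F$-lattice $L$. It is $\pi^{-1}$ times the $\langle\ ,\ \rangle$-dual. By (5), $\Gamma(wH_k)^\vee=\Gamma(wH_{-k})$ for all $w\in W$.

Write a point of $M^{\rm naive}(\kappa)$ as $\mathcal F_{m+k}=\pi L_k/\pi_0\Gamma_k$. This identifies $M^{\rm naive}(\kappa)$ with the set of increasing chains of $O_F$-lattices $(L_k)_{k\in\tilde K}$ satisfying
$$\Gamma_{k-n}\subset L_k\subset\Gamma_{k+n},\quad\dim_\kappa L_k/\Gamma_{k-n}=n,\quad L_{k-n}=\pi L_k,\quad L_{-k}=L_k^\vee. \tag{6}$$
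The condition on the characteristic polynomial is automatic, since $\pi$ acts nilpotently.

If $w\in W$ satisfies (G1) at every $k\in K$, then by (2) the lattices $L_k=\Gamma(wH_k)$ satisfy (6). We denote this point by $x_w$.

Extend $\psi$ to $\bigwedge^n_{F_0}V$ by determinants. The definition of $*$ gives
$$\xi\wedge\xi'=(-1)^m\,\psi(*\xi,\xi')\,f_1\wedge\dots\wedge f_{2n}.$$
So an isometry of $\psi$ commutes or anticommutes with $*$, according as its determinant is $1$ or $-1$.

Let $U_0$ be the span of $f_1,\dots,f_n$, which is also the span of the $\varepsilon_a$ with $-n<a<0$. Then $*$ acts trivially on $\bigwedge^nU_0$. Recall that the orthogonal group is transitive on Lagrangians, and that two Lagrangians lie in the same orbit of the special orthogonal group exactly when their intersection has even codimension in each. Since $n$ is even, over any field containing $F_0$ we get:
$$*\text{ acts on }\textstyle\bigwedge^nU\text{ by }(-1)^{\dim (U\cap U_0)}\text{ for every $\psi$-Lagrangian }U. \tag{7}$$

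Let $G$ be the group of $F$-linear isometries of $\psi$ that stabilize every $\Gamma_k$, $k\in\mathbb Z$. Its elements preserve $\phi$, so their $F_0$-determinant is $N_{F/F_0}(\det_F)=1$. Hence $G$ acts on $M^{\rm naive}$, preserving $M^{\rm spin}$ and $M^{\rm loc}$.

### 4.2. Reduction to good permutations

**Lemma 6.** *Every point of $M^{\rm naive}(\kappa)$ has the form $g\,x_w$ with $g\in G$ and $w\in W$.*

*Proof.* Say that $v\ne0$ has *degree* $a$ if $v\in\Gamma_{a+1/2}\setminus\Gamma_{a-1/2}$. Let $X(L)$ be the set of degrees occurring in a lattice $L$. For $L\subset L'$, the length of $L'/L$ is $\#(X(L')\setminus X(L))$.

By (5), vectors of degrees $a$ and $-a$ pair to a unit times $\pi_0^{-1}$. So $X(L^\vee)\subset X(L)^\vee$. Equality follows because $L/\Gamma_l$ and $\Gamma_{-l}/L^\vee$ have the same length for $l\ll0$.

Given a chain (6), the sets $X_k=X(L_k)$ therefore increase with $k$ and satisfy
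$$X_{k+n}=X_k+n,\qquad X_{-k}=X_k^\vee,\qquad\#(X_j\setminus X_i)=j-i\quad(i\le j).$$
Let $w$ map each block $(i,j)$ increasingly onto $X_j\setminus X_i$. Then $w\in W$, and for $k\in\tilde K$ we have $wH_k=X_k$ and (G1) holds. Put $L_k^0=\Gamma(X_k)$.

For $a\in H$, let $j\in\tilde K$ be minimal with $a\in X_j$, and choose $v_a\in L_j\cap(\varepsilon_a+\Gamma_{a-1/2})$. We can do this with $v_{a-n}=\pi v_a$. Then $\beta\varepsilon_a=v_a$ defines an $F$-linear automorphism $\beta$ that preserves degrees. We have $\beta L^0_k\subset L_k$, and both lattices have degree set $X_k$. So $\beta L^0_k=L_k$.

It remains to make $\beta$ an isometry. We have $\beta\in1+\mathfrak N$, where
$$\mathfrak N=\{N\in\operatorname{End}_FV:N\Gamma_l\subset\Gamma_{l-1}\text{ for all }l\in\mathbb Z\}.$$
This set is closed under sums, products and the $\psi$-adjoint $N\mapsto N^\dagger$. Its elements are topologically nilpotent.

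Dualizing $\beta L^0_{-k}=L_{-k}$ gives $(\beta^\dagger)^{-1}L^0_k=L_k$. So the self-adjoint element $h=\beta^\dagger\beta\in1+\mathfrak N$ stabilizes every $L^0_k$. The binomial series for $h^{\pm1/2}$ have coefficients in $\mathbb Z[\frac12]$. They therefore converge to self-adjoint operators stabilizing every $L^0_k$ and every $\Gamma_l$. Then $g=\beta h^{-1/2}$ satisfies $g^\dagger g=1$ and $gL^0_k=L_k$. ∎

**Lemma 7.** *If $x_w\in M^{\rm spin}(\kappa)$, then $w$ is good at every $k\in K$.*

*Proof.* Condition (G1) is part of the definition of $x_w$. Put $Y=wH_k\cap(k-n,k+n)$. Then $\mathcal F_{m+k}$ has as a basis the images of the $n$ vectors $\varepsilon_{a-n}$, $a\in Y$.

The rank of $\pi$ on $\mathcal F_{m+k}$ is $\#(Y\cap(k,k+n))=c_k(w)$. If $r\ne s$, the wedge condition bounds this rank by $q$. If $r=s$, it is at most $m=q$ because $\pi^2$ acts as zero. This proves (G2).

Suppose that $w$ is rigid at $k$, and let $U$ be the $F_0$-span of the $\varepsilon_{a-n}$, $a\in Y$. We claim that $U$ is Lagrangian. If not, there are $a,a'\in Y$ with $a+a'\in2n\mathbb Z$. By (1),
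$$-2n<a+a'=w^{-1}(a)+w^{-1}(a')<2k\le n .$$
So $a'=-a$ and $w^{-1}(a)\in B_k$. Rigidity gives $|a|>n-k$, which contradicts $\pm a>k-n$. This proves the claim.

For $0<b<k$, rigidity of $w^{-1}$ shows that
$$b\in Y\iff w^{-1}(b)\in B_k-n\iff b+n\in Y .$$
Therefore
$$\dim(U\cap U_0)=\#(Y\cap(0,n))=\#(Y\cap(k,k+n))=c_k(w).$$
By (7), $\omega=\bigwedge_{a\in Y}\varepsilon_{a-n}$ is an eigenvector of $*$ with eigenvalue $(-1)^{c_k(w)}$.

The vector $\omega$ belongs to the monomial $O$-basis of $\bigwedge^n\Gamma_k$, and $*$ permutes the $F_0$-lines spanned by these monomials. So every eigenvector with the opposite eigenvalue has $\omega$-coordinate zero. Since the image of $\omega$ spans $\bigwedge^n\mathcal F_{m+k}$, the spin condition forces $c_k(w)\equiv s\equiv q\pmod 2$. ∎

### 4.3. Points of the flat closure

**Lemma 8.** *If $\tau$ is a good translation, then $x_\tau$ lifts to $M^{\rm naive}(O_F)$. In particular $x_\tau\in M^{\rm loc}(\kappa)$.*

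*Proof.* Let $\lambda$ and $c$ be as in (4). Put $\lambda_j=\lambda(j-m-\frac12)$ and $j^*=n+1-j$, so that $\lambda_{j^*}=-\lambda_j$. With $\Lambda_{i,j}=\Lambda_i\cap Fe_j$, the point $x_\tau$ is
$$\mathcal F_i=\bigoplus_j\pi^{1-\lambda_j}\Lambda_{i,j}/\pi_0\Lambda_{i,j}.$$

Write $O_F\otimes_OO_F=O_F[u]/(u^2-\pi_0)$, where $u=\pi\otimes1$. Set $p_j=1$ if $\lambda_j=1$, and $p_j=0$ if $\lambda_j=-1$. There remain $m-c$ pairs $\{j,j^*\}$. Set $p_j=p_{j^*}=u+\pi$ on $(s-c)/2$ of them, and $p_j=p_{j^*}=u-\pi$ on the other $(r-c)/2$. These two numbers are nonnegative integers by (4). Define
$$\tilde{\mathcal F}_i=\bigoplus_jp_j\cdot(\Lambda_{i,j}\otimes_OO_F).$$

These are direct summands of rank $n$, compatible with the inclusions and with periodicity, and they reduce to $\mathcal F_i$. Orthogonality holds because $u$ is skew-adjoint and $p_j(-u)\,p_{j^*}(u)=0$. The characteristic polynomial of $u$ is
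$$(T^2-\pi_0)^c(T-\pi)^{s-c}(T+\pi)^{r-c}=(T-\pi)^s(T+\pi)^r.\qquad∎$$

**Lemma 9.** *If $x_w\in M^{\rm loc}(\kappa)$ and $y\le w$, then $x_y$ is defined and lies in $M^{\rm loc}(\kappa)$.*

*Proof.* We may assume $y=tw$, where $t=t_{a,b}$ is allowed, $a<b$ and $w^{-1}(a)>w^{-1}(b)$.

Let $N_0$ be the $F$-linear map that sends $\varepsilon_b$ to $\varepsilon_a$ and kills $\varepsilon_e$ for $e\not\equiv b\pmod n$. By (5), $N_0^\dagger$ sends $\varepsilon_{-a}$ to $\eta_a\eta_b\varepsilon_{-b}$ and kills $\varepsilon_e$ for $e\not\equiv-a\pmod n$. If $a+b\notin n\mathbb Z$, put $N=N_0-N_0^\dagger$. Otherwise $a+b$ is an odd multiple of $n$, because $t$ is allowed. In that case $\eta_a\eta_b=-1$, so $N_0^\dagger=-N_0$, and we put $N=N_0$.

In both cases $N\varepsilon_{b'}=\pm\varepsilon_{a'}$ for each pair $a'<b'$ exchanged by $t$, and $N$ kills all other $\varepsilon_e$. Since $N^\dagger=-N$ and $N^2=0$, we have $1+zN\in G$ for $z\in O$. Hence $(1+zN)x_w\in M^{\rm loc}(\kappa)$ for every $z\in\kappa$.

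Fix $k\in\tilde K$. By (1), every exchanged pair $a'<b'$ has $w^{-1}(a')>w^{-1}(b')$. So $a'\in wH_k$ implies $b'\in wH_k$. Call the pair *split* if $b'\in wH_k$ and $a'\notin wH_k$. Then $yH_k$ is obtained from $wH_k$ by replacing $b'$ with $a'$ in each split pair. By (G1), split pairs lie in $(k-n,k+n)$, so $x_y$ is defined.

The subspace of $\Gamma_{k+n}/\Gamma_{k-n}$ attached to $(1+zN)x_w$ is spanned by the vectors $\varepsilon_{b'}\pm z\varepsilon_{a'}$ for the split pairs, and by the $\varepsilon_e$ for the remaining $e\in wH_k$. This family extends to a morphism from $\mathbb P^1_\kappa$ to the product of Grassmannians, with value $x_y$ at $z=\infty$. Since $M^{\rm loc}$ is closed, it contains $x_y$. ∎

## 5. Proof of the theorem

**Generic fiber.** The generic fibers agree by [PR]. We recall the argument, which also checks the sign convention.

Over a field containing $F$, all the $\mathcal F_i$ are one subspace $\mathcal F$. It is the sum of an arbitrary $s$-plane in the $\pi$-eigenspace of $\pi\otimes1$ and its annihilator in the $(-\pi)$-eigenspace. So the generic fiber becomes a Grassmannian over $F$, and the wedge condition holds on it.

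Each such $\mathcal F$ is $\psi$-Lagrangian. By (7), $*$ acts on $\bigwedge^n\mathcal F$ by a sign, which is constant because the Grassmannian is connected. For a lift constructed in Lemma 8 we have $\dim(\mathcal F\cap U_0)=c\equiv s\pmod2$. So the sign is $(-1)^s$. Thus $M^{\rm spin}$ contains the generic fiber, and hence $M^{\rm loc}\subset M^{\rm spin}$.

**Special fiber.** Let $x\in M^{\rm spin}(\kappa)$.

1. By Lemma 6, $x=g\,x_w$ with $g\in G$. Then $x_w\in M^{\rm spin}(\kappa)$.
2. By Lemma 7, $w$ is good at every $k\in K$.
3. By Lemma 3, we may take $w$ to be good without changing $x_w$.
4. By Proposition 5, $w\le\tau$ for a good translation $\tau$.
5. By Lemmas 8 and 9, $x_w\in M^{\rm loc}(\kappa)$. Hence $x\in M^{\rm loc}(\kappa)$.

The $\kappa$-points are dense in the special fiber of $M^{\rm spin}$, and $M^{\rm loc}$ is closed. So the two schemes have the same underlying space. ∎

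### The admissible set

The proof also gives, in lattice language, Smithling's description of the special fiber by the admissible set. Let $\operatorname{Adm}\subset W$ be the set of elements lying below a translation with $|\lambda|\le1$ and $c=q$.

**Corollary 10.** *The good elements are exactly the elements of $\operatorname{Adm}$, and for every $I$,*
$$M_I^{\rm spin}(\kappa)=M_I^{\rm loc}(\kappa)=\bigcup_{w\in\operatorname{Adm}}G\,x_w .$$

*Proof.* Let $\tau$ be a good translation with $c<q$. Then $m-c\ge2$, so there are $0<a<b<m$ with $\lambda(a)=\lambda(b)=0$. We have
$$\tau<t_{a,b}\,\tau<t_{a,b+n}\,t_{a,b}\,\tau,$$
and the last element is a good translation with $c$ increased by $2$. So every good translation lies in $\operatorname{Adm}$, and by Proposition 5 so does every good element. The displayed equality now follows from the proof of the theorem.

Conversely, take $I=\{0,\dots,m\}$ and $w\in\operatorname{Adm}$. Then $x_w\in M^{\rm loc}(\kappa)\subset M^{\rm spin}(\kappa)$ by Lemmas 8 and 9. So $w$ is good by Lemma 7. ∎
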